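# On almost strong approximation for hyperplane complements and families of algebraic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a number field and $S$ any set of places of positive upper Dirichlet density. We prove that the complement of finitely many $K$-rational hyperplanes has almost strong approximation off $S$: the closure of its rational points in the adelic space off $S$ is open, and is cut out by a finite subgroup of the Brauer group. The same holds for complements of hypersurfaces that are linear in their last variables. Under splitting hypotheses on $S$, it also holds for a class of non-split arrangements and for torsors under reductive group schemes over a punctured line. This carries results of Rapinchuk–Tralle and Cao–Wang from algebraic groups to a class that includes varieties of log general type.

## 1. Introduction

### 1.1. Approximation off infinitely many places

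Let $K$ be a number field, with set of places $\Omega_K$, archimedean places $\infty_K$ and adele ring $\mathbb A_K$. Let $X$ be a smooth geometrically integral $K$-variety and $S\subset\Omega_K$. Write $X(\mathbb A_K^S)$ for the restricted product of the $X(K_v)$ with $v\notin S$, and $p_S:X(\mathbb A_K)\to X(\mathbb A_K^S)$ for the projection. Let $\overline{X(K)}^S$ be the closure of $X(K)$ in $X(\mathbb A_K^S)$. Strong approximation (SA) off $S$ means that $X(K)$ is non-empty and this closure is the whole space.

For finite $S$, (SA) forces $X$ to be geometrically simply connected [Mi]. Rapinchuk and Tralle [RT] found that, for a reductive group and suitable infinite $S$, the closure still has finite index. They called this almost strong approximation. It has been applied to the congruence subgroup problem [RT, Ra]. Cao and Wang explained it through the Brauer–Manin pairing.

**Theorem 1.1** ([CW, Theorems 1.10, 1.13 and §4]). *Let $G$ be a connected linear $K$-group and let $S\supset\infty_K$ be infinite. Then $\overline{G(K)}^S$ is the orthogonal of the group $B_S(G)$ of algebraic Brauer classes that vanish at the identity and over $K_v$ for all $v\in S$. This group is finite if the places of $S$ that split in a certain finite extension, depending only on $G$, have positive density.*

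The proof uses the group law and arithmetic duality. We show that the conclusion holds for many varieties that have neither.

**Definition 1.2.** We say that $X$ satisfies **almost strong approximation** (ASA) off $S$ if there is a *finite* subgroup $B\subset\operatorname{Br}(X)$ such that
$$\overline{X(K)}^S=p_S\big(X(\mathbb A_K)^B\big).$$

**Remark 1.3.** For finite $B$, the right side is open and closed and contains $X(K)$. So only the inclusion $\supset$ needs proof.

Write $\bar\delta$ for upper Dirichlet density, and $S_L$ for the set of places of an extension $L$ above $S$. For places, "split" means "split completely".

Let $D\subset\mathbb P^n_K$ be a non-empty reduced divisor that is geometrically a union of hyperplanes. Let $D_1,\dots,D_r$ be its irreducible components over $K$, and let $L_i$ be the field of definition of a hyperplane in $D_i$. Call $D$ **admissible** if, for all $i,j$, the hyperplanes in $D_i\cup D_j$ have linearly independent equations. Every arrangement of $K$-rational hyperplanes is admissible.

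**Theorem 1.4.** *Let $D$ be admissible. Assume that the places of $S$ that split in all the $L_i$ have positive upper density. Then $\mathbb P^n\setminus D$ satisfies (ASA) off $S$, with $|B|\le\prod_i\bar\delta(S_{L_i})^{-1}$.*

The number of hyperplanes is arbitrary, and $S$ need not be defined by Frobenius conditions or be regularly distributed. The boundary may also be non-linear.

**Theorem 1.5.** *Let $f_1,\dots,f_r\in K[t_1,\dots,t_n]$ be irreducible polynomials, each of degree one in the last variable that occurs in it. Let $Z\subset\mathbf A^n$ be closed of codimension at least two. If $\bar\delta(S)>0$, then*
$$X=\mathbf A^n\setminus\big(Z\cup\{f_1\cdots f_r=0\}\big)$$
*satisfies (ASA) off $S$. One can take for $B$ the group generated by the cyclic algebras $(\chi,f_i)$, where $\chi\in H^1(K,\mathbb Q/\mathbb Z)$ vanishes at almost all places of $S$. There are at most $\bar\delta(S)^{-1}$ such $\chi$.*

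**Example 1.6.** Theorem 1.5 applies to $\mathbb P^1\setminus\{0,1,\infty\}$, to the moduli spaces $M_{0,n}$, and to the open subset of $\mathrm{GL}_n$ on which all minors are invertible.

If $U$ is obtained from $\mathbb P^1$ by removing closed points of degree at most $e$, then Theorem 1.4 applies to $\operatorname{Sym}^nU$ for $n\ge2e-1$, however many points are removed. Admissibility follows from the Vandermonde determinant.

**Corollary 1.7.** *If $\bar\delta(S)>1/2$, every variety in Theorem 1.5 satisfies (SA) off $S$.*

The constant $1/2$ is optimal. Moreover, for sparse infinite $S$, (ASA) can fail for a punctured line even when $\mathbb G_m$ satisfies (SA). See Section 7.

### 1.2. Almost strong approximation in families

Combining Theorems 1.1 and 1.5, we obtain a relative version of the theorem of Cao and Wang.

**Theorem 1.8.** *Let $U\subset\mathbf A^1_K$ be the complement of finitely many rational points, and let $X\to U$ be a torsor under a reductive $U$-group scheme. Let $S\supset\infty_K$. Assume that, for every finite extension $M/K$, the places of $S$ that split in $M$ have positive upper density. Then $X$ satisfies (ASA) off $S$.*

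The group scheme need not be constant or simply connected. The density hypothesis holds, for instance, if $S$ contains the places that split in one fixed extension.

### 1.3. Earlier work and the method

For finite $S$, Harari and Voloch [HV] conjectured that the Brauer–Manin obstruction determines the integral points of open subsets of $\mathbb P^1$. The case $n=1$ of Theorem 1.5 is a positive density counterpart for rational punctures. We prove nothing about finite $S$, nor about arbitrary punctures of higher degree. Colliot-Thélène and Harari [CTH] treated finite $S$ for certain families of homogeneous spaces of simply connected groups over the whole affine line.

Our analytic method is that of Green, Tao and Ziegler [GT1, GTZ]. The closest earlier result is Matthiesen's theorem [Ma] on linear correlations of multiplicative functions over $\mathbb Q$. It assumes positive lower natural density on the primes and a stability condition in progressions. For Frobenius conditions over $\mathbb Q$, results of this kind are applied to fibrations in [HW, LM]. Over number fields, Kai [Ka] treats the set of all prime elements, and Sun [Su] treats bounded multiplicative functions.

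An arbitrary dense set of primes need not be Gowers uniform. We therefore use products of a fixed number of primes of $S$, whose bilinear structure gives uniformity. We do not compute their main term. We show by compactness that, along a sequence of scales, it is a non-zero continuous function on the idele class group. The Brauer–Manin condition then allows us to move an adelic point, at finitely many places of $S$, to where this function is positive.

## 2. Notations and preliminary results

Let $L$ be a number field of degree $d$ over $\mathbb Q$. Put $L_\infty=L\otimes\mathbb R$. Let $\mathbb I_L$ be the idele group, $C_L=\mathbb I_L/L^\times$, and $|\cdot|$ the idelic norm. Fix uniformizers $\varpi_{\mathfrak p}$, viewed as ideles. For $\tau>0$, let $\langle\tau\rangle$ be the idele equal to $\tau$ at the archimedean places and to $1$ elsewhere.

Hecke's prime number theorem [La, Ch. XV] states that, for a unitary character $\chi$ of $C_L$ trivial on all $\langle\tau\rangle$,
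$$\sum_{\mathrm N\mathfrak p\le x}\chi(\varpi_{\mathfrak p})\log\mathrm N\mathfrak p=1_{\chi=1}\,x+o(x).\tag{2.1}$$

For a set of places $S$, put
$$m_Y(S)=\frac1{\log2}\sum_{v\in S,\ Y<\mathrm Nv\le Y^2}\frac1{\mathrm Nv},\qquad\delta^*(S)=\limsup_{Y\to\infty}m_Y(S).$$
For the set of all places, $m_Y\to1$. Partial summation gives $\bar\delta(S)\le\delta^*(S)$. Call $S$ **thick** if $\delta^*(S)>0$.

For $S\subset\Omega_K$ and $L/K$ finite, let $A_S(L)$ be the group of unitary characters of $C_L$ that are trivial on $L_{\mathfrak p}^\times$ for almost all $\mathfrak p\in S_L$. Let $H_S(L)\subset\mathbb I_L$ be their common kernel. Neither group changes if finitely many places are removed from $S$.

**Lemma 2.1.** *If $S_L$ is thick, then $|A_S(L)|\le\delta^*(S_L)^{-1}$.*

*Proof.* By (2.1) and partial summation, $\sum_{Y<\mathrm N\mathfrak p\le Y^2}\chi(\varpi_{\mathfrak p})/\mathrm N\mathfrak p\to0$ for every unitary $\chi\ne1$. Hence distinct $\chi_1,\dots,\chi_m\in A_S(L)$ satisfy
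$$m^2\delta^*(S_L)\le\lim_{Y\to\infty}\frac1{\log2}\sum_{Y<\mathrm N\mathfrak p\le Y^2}\frac{|\sum_j\chi_j(\varpi_{\mathfrak p})|^2}{\mathrm N\mathfrak p}=m.\qquad\square$$

Thus $H_S(L)$ is open of finite index, and contains $L^\times$ and all $\langle\tau\rangle$. Class field theory identifies $A_S(L)$ with the classes in $H^1(L,\mathbb Q/\mathbb Z)$ that vanish at almost all places of $S_L$.

**Lemma 2.2.** *Let $S_L$ be thick, let $\Sigma\subset\Omega_K$ be finite, and let $O$ be an open neighbourhood of $1$ in $\mathbb I_L$. There is a finite set $S_1\subset S\setminus\Sigma$ of finite places with the following property. If $c\in H_S(L)$ and $|c|$ is small enough, then $cL^\times O$ contains an idele that is integral above $S_1$ and equal to $1$ elsewhere.*

*Proof.* Enlarge $\Sigma$ so that it contains $\infty_K$ and $L_{\mathfrak p}^\times\subset H_S(L)$ for all $\mathfrak p$ above $S\setminus\Sigma$. We work in $C_L$. Let $\mathcal M$ be the monoid generated by the integral elements of these $L_{\mathfrak p}^\times$. Its annihilator is $A_S(L)$, so it generates a dense subgroup of $\bar H=H_S(L)/L^\times$.

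Take a uniformizer $g_0\in\mathcal M$ and a compact set $\mathcal K\subset\bar H$ with $\mathcal Kg_0^{\mathbb Z}=\bar H$. Cover $\mathcal K$ by finitely many sets $a_jb^{-1}O^{-1}$ with $a_j,b\in\mathcal M$. If $|c|$ is small, then $c\in b\mathcal Kg_0^m$ with $m\ge0$. Hence $a_jg_0^m\in cO$ for some $j$. Let $S_1$ consist of the places involved in $g_0$ and the $a_j$. $\square$

We next state three results from additive combinatorics. The symbol $\mathbb E$ denotes an average. For a real function $f$ on a cube $Q\subset\mathbb Z^d$ of side $\ell$, extended by zero, put
$$\|f\|_{U^s(Q)}^{2^s}=\ell^{-d(s+1)}\sum_{z,h_1,\dots,h_s\in\mathbb Z^d}\ \prod_{\omega\in\{0,1\}^s}f(z+\omega\cdot h).$$

Filtered nilmanifolds $G/\Gamma$ and polynomial maps $g:\mathbb Z^n\to G$ are as in [GT2]. In particular, $G$ is connected and simply connected. A horizontal character is a continuous homomorphism $\eta:G\to\mathbb R$ with $\eta(\Gamma)\subset\mathbb Z$.

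Consider a sequence of polynomial maps $g$ into a fixed $G$, together with scales $N_1,\dots,N_n\to\infty$. We call $g$ **irrational** at these scales if, for every horizontal character $\eta\ne0$, the coefficients of $\eta\circ g=\sum\alpha_{\mathbf j}z^{\mathbf j}$ satisfy
$$\max_{\mathbf j\ne0}N_1^{j_1}\cdots N_n^{j_n}\,\|\alpha_{\mathbf j}\|_{\mathbb R/\mathbb Z}\to\infty.$$

**Theorem 2.3** (Green–Tao). *Fix a continuous function $\Psi$ on $G/\Gamma$ and a constant $C$.*

*(1) Let $g$ be irrational. Let $I_j\subset[-CN_j,CN_j]$ be intervals of length at least $N_j/C$. The mean of $\Psi(g(z)\Gamma)$ over the points of a fixed residue class in $\prod I_j$ tends to $\int\Psi$.*

*(2) Let $g$ be arbitrary and let all $N_j$ equal $N$. After passing to a subsequence, there is an integer $q\ge1$ such that, on each class modulo $q$ and uniformly for $|z|\le CN$,*
$$\Psi(g(z)\Gamma)=\Psi'(z/N,g'(z)\Gamma')+o(1).$$
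*Here $G'/\Gamma'$ is a fixed nilmanifold of degree at most that of $G/\Gamma$, the function $\Psi'$ is fixed and continuous, and $g'$ is irrational.*

Part (1) is the sequential form of [GT2, Theorem 8.6], as corrected in the erratum. Part (2) is the factorization $g=\varepsilon g'\gamma$ of [GT2, §§9–10] in its limit form; see [GTZ, Appendix D]. Along a subsequence, $\varepsilon(z)$ approaches $e(z/N)$ for a continuous map $e$, and $\gamma(z)\Gamma=\gamma_0\Gamma$ is fixed on each class. One takes $\Gamma'=G'\cap\gamma_0\Gamma\gamma_0^{-1}$ and $\Psi'(u,\xi\Gamma')=\Psi(e(u)\xi\gamma_0\Gamma)$.

**Theorem 2.4** ([GTZ], in the relative form of [DK, §5]). *Given $d$, $s\ge2$ and $\epsilon>0$, there exist $c>0$ and finitely many pairs $(G/\Gamma,\Psi)$, with $G/\Gamma$ of degree $<s$ and $\Psi$ continuous, with the following property. If $|f|\le\nu$ on $Q$, $\|\nu-1\|_{U^{2s}(Q)}\le c$ and $\|f\|_{U^s(Q)}\ge\epsilon$, then*
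$$|\mathbb E_{z\in Q}f(z)\Psi(g(z)\Gamma)|\ge c$$
*for one of these pairs and some polynomial $g$.*

The references treat $d=1$. For general $d$, transport $f$ and $\nu$ by $z\mapsto\sum_j(4\ell)^{j-1}z_j$ and extend $\nu$ by $1$. This map is a Freiman isomorphism on $Q$, so it changes the norms by bounded factors.

**Theorem 2.5** ([CFZ, Theorem 2.17]). *Let $V_1,\dots,V_r$ be finite sets. Let $0\le g_i\le\nu_i$ and $0\le\tilde g_i\le1$ be functions on $\prod_{l\ne i}V_l$. All these data depend on a parameter tending to infinity, with $r$ fixed. Suppose that every subproduct of*
$$\prod_i\ \prod_{\omega\in\{0,1\}^{\{l\ne i\}}}\nu_i\big((h_l^{(\omega_l)})_{l\ne i}\big)$$
*has mean $1+o(1)$ over $h_l^{(0)},h_l^{(1)}\in V_l$. Suppose also that each $g_i-\tilde g_i$ has cut norm $o(1)$. Then $\mathbb E\prod g_i=\mathbb E\prod\tilde g_i+o(1)$.*

The cut norm is the largest correlation with a product of indicator functions, each omitting one variable. By Cauchy–Schwarz, it is at most the box norm.

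## 3. Sieve weights and bilinear sums

In Sections 3 and 4 we fix extensions $L_1,\dots,L_r$ of $K$, with $r\ge3$, of degree at most $d_0$ over $\mathbb Q$. We put $s=r-1$. The letter $L$ denotes any of these fields, and $d=[L:\mathbb Q]$. Each fractional ideal is identified with $\mathbb Z^d$ by a fixed basis.

There are two large parameters, $Y$ and $w$, and we put $W=w!$. Implied constants depend on neither. The symbol $o(1)$ refers to $Y\to\infty$ with $w$ fixed. We write $E=o_w(1)$ if $\lim_{w\to\infty}\limsup_{Y\to\infty}|E|=0$.

Let $\mathfrak m$ be a fractional ideal of $L$. An element $y\in\mathfrak m$ is **primitive** modulo an integer $q$ if it generates the $\mathcal O_L$-module $\mathfrak m/q\mathfrak m$. It is **rough** if $y\mathfrak m^{-1}$ has no prime factor of norm at most $Y$. Put $\kappa_q=\prod_{\mathfrak p\mid q}(1-1/\mathrm N\mathfrak p)$, and let $\beta^{(q)}$ be $\kappa_q^{-1}$ times the indicator of the elements primitive modulo $q$.

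Fix a smooth real function $\vartheta$ supported in $[-1,1]$ with $\vartheta(0)=1$. Put $R=Y^{1/(20\cdot4^sd_0)}$ and
$$\beta(y)=\frac{(\operatorname{Res}_{1}\zeta_L)\log R}{\int_0^\infty\vartheta'(t)^2dt}\Big(\sum_{\mathfrak d\mid y\mathfrak m^{-1}}\mu(\mathfrak d)\,\vartheta\Big(\frac{\log\mathrm N\mathfrak d}{\log R}\Big)\Big)^2.$$
Then $\beta(y)\gg\log Y$ for rough $y$. For $b$ primitive modulo $W$, and $q$ a multiple of $W$, put
$$\nu(z)=\kappa_W\beta(b+Wz),\qquad\nu^{(q)}(z)=\kappa_W\beta^{(q)}(b+Wz).$$

The next lemma adapts the Goldston–Yıldırım computation in [GT1, Appendix D].

**Lemma 3.1.** *Let $\theta_j:\mathbb Z^n\to\mathfrak m_j$, for $1\le j\le m\le4^s$, be fixed homomorphisms to fractional ideals of fields among the $L_i$. Assume that each $\theta_j$, and each pair $(\theta_j,\theta_l)$ with $j\ne l$, has finite cokernel. Let $\nu_j$ be the weight attached to an element $b_j\in\mathfrak m_j$ primitive modulo $W$. Then*
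$$\mathbb E_x\prod_j\nu_j(\theta_j(x))=1+O(1/w)+o(1),$$
*uniformly in the $b_j$, when $x$ ranges over any box with sides at least $Y^{1/(2d_0)}$. In particular, $\|\nu-1\|_{U^k(Q)}=o_w(1)$ for $k\le2s$ and cubes of side at least $Y^{2/(3d_0)}$.*

*Both statements hold for $\nu^{(q)}$ with $q$ fixed. The resulting bounds for the upper limit as $Y\to\infty$ are independent of $q$.*

*Proof.* Expand the squares, with divisors $\mathfrak d_j,\mathfrak d_j'$. There are $O(R^{2m})$ terms, each periodic in $x$ with period at most $R^{2m}$. By the choice of $R$, replacing each divisibility condition by its density costs $o(1)$ in total.

These densities are multiplicative over rational primes $p$. Consider the conditions
$$\mathfrak p\mid(b_j+W\theta_j(x))\mathfrak m_j^{-1},$$
indexed by the pairs $(j,\mathfrak p)$ with $\mathfrak p\mid p$. For $p\le w$ they never hold. For $p>w$, with $w$ large, the maps $\theta_j$ and $(\theta_j,\theta_l)$ are surjective modulo $p$. So one condition has density $1/\mathrm N\mathfrak p$, and any two have joint density at most $p^{-2}$.

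Write $\vartheta(t)=\int\hat\vartheta(\xi)e^{-(1+i\xi)t}d\xi$, with $\hat\vartheta$ rapidly decreasing. Put $z_j=(1+i\xi_j)/\log R$, and define $z_j'$ likewise. The sum over divisors becomes the integral, against $\prod\hat\vartheta(\xi_j)\hat\vartheta(\xi_j')$, of
$$\prod_{p>w}\Big(1-\sum_j\sum_{\mathfrak p\mid p}\big(\mathrm N\mathfrak p^{-1-z_j}+\mathrm N\mathfrak p^{-1-z_j'}-\mathrm N\mathfrak p^{-1-z_j-z_j'}\big)+O(p^{-2})\Big).$$
This product equals
$$(1+O(1/w))\prod_j\frac{\zeta_j^W(1+z_j+z_j')}{\zeta_j^W(1+z_j)\,\zeta_j^W(1+z_j')},$$
where $\zeta_j^W$ is the relevant Dedekind zeta function without its factors above $W$.

The product is $O((\log R)^{O(1)})$, so we may restrict to $|\xi_j|,|\xi_j'|\le\sqrt{\log R}$. In this range $\zeta_j^W(1+z)\sim\kappa_W(\operatorname{Res}_1\zeta_j)/z$. The first assertion now follows from
$$\iint\hat\vartheta(\xi)\hat\vartheta(\xi')\frac{(1+i\xi)(1+i\xi')}{2+i\xi+i\xi'}\,d\xi\,d\xi'=\int_0^\infty\vartheta'(t)^2dt.$$
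For $\nu^{(q)}$, the same local densities show that the mean tends to $\prod_{p\mid q,\,p>w}(1+O(p^{-2}))$.

For the Gowers norm, expand $\prod_\omega(\nu(z+\omega\cdot h)-1)$ and cover the range of summation by boxes of side $\epsilon\ell$. The main terms cancel on interior boxes. By positivity and the first assertion, the boundary boxes contribute $O(\epsilon)$. Let $\epsilon\to0$. $\square$

The following standard lemma is a variant of [GT1, §11].

**Lemma 3.2.** *Let $\Psi$ be continuous on a nilmanifold of degree $<s$, and let $\epsilon>0$. There is $C$ such that, for all cubes $Q$, all real $f$ and all polynomial $g$,*
$$|\mathbb E_{z\in Q}f(z)\Psi(g(z)\Gamma)|\le\epsilon\,\mathbb E_Q|f|+C\|f\|_{U^s(Q)}.$$

*Proof.* The tuple $(g(z+\omega\cdot h)\Gamma)_{\omega\in\{0,1\}^s}$ lies in the compact Host–Kra cube space. On this space the coordinate $\omega=0$ is a continuous function of the others; see [GT1, Appendix E] and [GTZ, Appendix B]. By Stone–Weierstrass, $\Psi(g(z)\Gamma)$ is therefore within $\epsilon$ of a fixed finite sum of products
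$$\prod_{\omega\ne0}\Psi_\omega(g(z+\omega\cdot h)\Gamma),$$
for all $g,z,h$. Average over the $h$ with $z+h_i\in Q$ for all $i$. All vertices then lie in a bounded dilate of $Q$, and the Gowers–Cauchy–Schwarz inequality gives the result. $\square$

We now prove a type II estimate in the manner of [GT3]. The sieve weights prevent any loss of logarithms.

**Proposition 3.3.** *Fix fractional ideals $\mathfrak a,\mathfrak b$ of $L$, and a continuous function $\Psi$ of mean zero on a nilmanifold $G/\Gamma$ of degree $<s$. Let $M,M'\gg Y^{1/d}$, and let $g:\mathfrak{ab}\to G$ be irrational at scale $N=MM'$. Let $a,a'$ be functions bounded by $O(1)$, supported on the rough elements of $\mathfrak a$ and $\mathfrak b$ of size $O(M)$ and $O(M')$ respectively. Then*
$$\sum_{m,m'}a(m)a'(m')\Psi(g(mm')\Gamma)=o(N^d/\log^2Y).$$

*Proof.* Split $m$ and $m'$ into primitive classes modulo $W$. There are $\kappa_W^2W^{2d}$ pairs of classes. On each pair, write $m=b+Wu$ and $m'=b'+Wv$, with $u,v$ in cubes of sides $\asymp M/W$ and $\asymp M'/W$. Put $\Phi(u,v)=\Psi(g(mm')\Gamma)$.

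We have $|a(m)|\ll\nu(u)/(\kappa_W\log Y)$, and likewise for $a'$ with a weight $\nu'$. It therefore suffices to prove that
$$E=\mathbb E_{u,v}\,\alpha(u)\alpha'(v)\Phi(u,v)=o_w(1)$$
whenever $|\alpha|\le\nu$ and $|\alpha'|\le\nu'$. Two applications of Cauchy–Schwarz give
$$|E|^4\ll\mathbb E\,\nu(u_1)\nu(u_2)\nu'(v_1)\nu'(v_2)\,\Phi(u_1,v_1)\overline{\Phi(u_2,v_1)}\,\overline{\Phi(u_1,v_2)}\Phi(u_2,v_2).$$
In each variable separately, the product of the $\Phi$'s is a bounded multiple of $\Psi\otimes\bar\Psi$ evaluated on a polynomial orbit in $(G/\Gamma)^2$. By Lemmas 3.1 and 3.2, we may replace the four weights successively by $1$, at a cost of $o_w(1)$.

By Theorem 2.3(1), it remains to show that
$$h(m_1,m_2,m_1',m_2')=(g(m_im_j'))_{i,j}\in G^4$$
is irrational at scales $M,M,M',M'$. This map is polynomial for the filtration whose $k$-th term is $G_{\lceil k/2\rceil}^4$.

Suppose that a character $(\eta_{ij})$ violates irrationality along a subsequence, with $\eta_{11}\ne0$, say. Let $P_k$ be the homogeneous part of degree $k\ge1$ of $\eta_{11}\circ g$. The monomials of bidegree $(k,k)$ in $(m_1,m_1')$ come only from $P_k(m_1m_1')$. So the coefficients of this polynomial are within $O(N^{-k})$ of integers.

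Specialize $m_1$ to a fixed non-zero element, and choose an integer $q\ge1$ with $q\mathfrak{ab}\subset m_1\mathfrak b$. The coefficients of $P_k(qz)=q^kP_k(z)$ are then within $O(N^{-k})$ of integers. Thus $q^s\eta_{11}$ contradicts the irrationality of $g$. $\square$

## 4. The distribution of products of primes of $S$

Assume that $S$ contains a thick set $S^0$ of finite places that split in every $L_i$. For $L=L_i$, put $k=k_i=2d$. Let $\mathcal P$ be the set of primes of $L$ above $S^0$ with norm in $(Y,Y^2]$. For $y\in\mathfrak m$, define
$$F_{\mathfrak m}(y)=\log Y\cdot\#\{(\mathfrak p_1,\dots,\mathfrak p_k)\in\mathcal P^k:\ y\mathcal O_L=\mathfrak m\mathfrak p_1\cdots\mathfrak p_k\}.$$
This function is supported on rough elements, so $F_{\mathfrak m}\ll\beta$.

**Proposition 4.1.** *There exist a sequence $Y\to\infty$ and scales $N=N(Y)\gg Y^2$, common to all the $L_i$, with the following property. For each $L=L_i$ there is a non-zero bounded continuous function $\rho=\rho_i\ge0$ on $C_L$, supported on $H_S(L)/L^\times$, such that*
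$$\sum_{y\in b+q\mathfrak m}\phi(y/N)\big(F_{\mathfrak m}(y)-\kappa_q^{-1}\rho_{b,q}(y/N)\big)=o(N^d)\tag{4.1}$$
*for all fixed $\mathfrak m$, $q$, $b$ primitive modulo $q$, and $\phi\in C_c(L_\infty^\times)$. Here $\rho_{b,q}(u)$ is the mean of $\rho(u,u_f)$ over the finite ideles $u_f\in b+q\hat{\mathfrak m}$ that generate $\mathfrak m$.*

*Proof.* We first choose $N$. Let $Y$ run through a sequence with $m_Y(S^0)\gg1$. Let $e_j$ be the sum of $1/\mathrm Nv$ over the $v\in S^0$ with $Y<\mathrm Nv\le Y^2$ and $\lfloor\log\mathrm Nv\rfloor=j$. Then $e_j\ll1/\log Y$ and $\sum e_j\gg1$. So $e_j\gg1/\log Y$ on a set $J\subset[1,2\log Y]$ of $\gg\log Y$ integers.

The system
$$j_{i,1}+\dots+j_{i,k_i}=k_i\,j\qquad(1\le i\le r)$$
is translation invariant and has a solution in distinct integers. By the counting form of Szemerédi's theorem [FGR], a positive proportion of its solutions in $[1,2\log Y]$ lie in $J$. Hence there is $j\in J$ such that, for every $i$, the $i$-th equation has $\gg(\log Y)^{k_i-1}$ solutions in $J$. Put $N=e^{2j}$.

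Define measures on $C_L$ by
$$\mu_Y=\sum_{\mathfrak p\in\mathcal P}\frac1{\mathrm N\mathfrak p}\,\delta_{\varpi_{\mathfrak p}^{-1}},\qquad\sigma_Y=\log Y\cdot\delta_{\langle N\rangle^{-1}}*\mu_Y^{*k}.$$
For large $Y$, the measure $\mu_Y$ has mass at most $1$, and $\sigma_Y$ is supported on $H_S(L)/L^\times$. Since $N^d=e^{kj}$, the measure $\sigma_Y$ gives mass $\gg1$ to the compact set $\{1\le|c|\le e^k\}$.

Normalize $du$ on $L_\infty$ so that $\mathcal O_L$ has covolume $1$. Give $\mathbb I_L$ the product of $du/|u|$ and the Haar measure for which $\hat{\mathcal O}_L^\times$ has volume $1$. Give $C_L$ the quotient measure.

Let $\xi\in C_c(C_L)$ be non-negative with integral $1$. By (2.1), Weyl's criterion and partial summation,
$$\sum_{\mathfrak p}\frac{\log\mathrm N\mathfrak p}{\mathrm N\mathfrak p}\,\xi(c\varpi_{\mathfrak p})\to c_L\qquad(|c|\to\infty),$$
where the sum is over all primes and $c_L$ is independent of $\xi$. Therefore
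$$\log Y\cdot\|\mu_Y*\xi\|_2^2\le\log Y\cdot\|\mu_Y*\xi\|_\infty\le c_L+o(1).$$
Since $k\ge2$, Plancherel's theorem shows that $\sigma_Y*\xi*\xi$ is the Fourier transform of a measure on the dual group of total variation at most $c_L+o(1)$. In particular, the $\sigma_Y$ are locally bounded. Pass to a subsequence along which, for every $L_i$, they converge vaguely to a measure $\sigma\ne0$.

By Banach–Alaoglu, the Fourier transforms of measures of total variation at most a given constant are closed under convergence against $C_c(C_L)$. Apply this first as $Y\to\infty$, and then as $\xi$ runs through an approximate identity. We find that $\sigma$ has a bounded continuous density $\rho$.

Finally, let $\mathcal C$ be the set of finite ideles in the definition of $\rho_{b,q}$. It has volume $1/(\kappa_qq^d)$. Test $\sigma_Y\to\sigma$ against the sum over $L^\times$ of the translates of $\phi(u)|u|1_{\mathcal C}(u_f)$. For large $Y$, the finite part of $y\prod\varpi_{\mathfrak p_j}^{-1}$ lies in $\mathcal C$ exactly when $y\mathcal O_L=\mathfrak m\prod\mathfrak p_j$ and $y\in b+q\mathfrak m$. We obtain
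$$\frac{\mathrm N\mathfrak m}{N^d}\sum_{y\in b+q\mathfrak m}\phi(y/N)F_{\mathfrak m}(y)\to\frac1{\kappa_qq^d}\int\phi\,\rho_{b,q}\,du.$$
Comparison with a Riemann sum gives (4.1). $\square$

From now on $Y$ runs through this sequence. Fix a finite idele $x_f$ generating $\mathfrak m$, and a non-negative $\phi\in C_c(L_\infty^\times)$. For each $w$, choose $b\in\mathfrak m$ with $b\equiv x_f\bmod W\hat{\mathfrak m}$. Writing $y=b+Wz$, put
$$f(z)=\kappa_WF_{\mathfrak m}(y)\phi(y/N),\qquad\tilde f(z)=\rho(y/N,x_f)\phi(y/N).\tag{4.2}$$
For large $Y$, both functions are supported in a cube $Q$ centred at $0$ of side $\asymp N/W$.

**Proposition 4.2.** *One has $\|f-\tilde f\|_{U^s(Q)}=o_w(1)$.*

*Proof.* We have $|f-\tilde f|\ll(\nu+1)/2$. By Theorem 2.4 and Lemma 3.1, it suffices to prove, for a fixed pair $(G/\Gamma,\Psi)$ of degree $<s$, that
$$\sup_g|\mathbb E_{z\in Q}(f-\tilde f)(z)\Psi(g(z)\Gamma)|=o_w(1).\tag{4.3}$$

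Fix $w$ and a sequence of maps $g$. We may pass to subsequences. Polynomial maps extend to real arguments, so $\Phi(y)=\Psi(g((y-b)/W)\Gamma)$ comes from a polynomial map on all of $\mathfrak m$. Apply Theorem 2.3(2) at scale $N$, taking $q$ to be a multiple of $W$. We claim that, for every $b'$ primitive modulo $q$,
$$\sum_{y\in b'+q\mathfrak m}\phi(y/N)\Phi(y)\big(F_{\mathfrak m}(y)-\kappa_q^{-1}\rho_{b',q}(y/N)\big)=o(N^d).\tag{4.4}$$

Both weights have total mass $O(N^d)$ on the support. By Stone–Weierstrass, we may thus replace $\phi(y/N)\Phi(y)$ by $\phi_1(y/N)\Psi_1(g'(y)\Gamma')$, with $g'$ irrational. For constant $\Psi_1$, the claim is (4.1). So suppose that $\int\Psi_1=0$. The term containing $\rho_{b',q}$ is then $o(N^d)$ by Theorem 2.3(1).

For the term containing $F_{\mathfrak m}$, fix representatives $\mathfrak a$ of the ideal classes. Whenever $\mathfrak{ap}_1$ is principal, choose a generator $m$ with all conjugates of size $\asymp\mathrm N\mathfrak p_1^{1/d}$. Then $y=mm'$, where $m'$ generates $\mathfrak{ma}^{-1}\mathfrak p_2\cdots\mathfrak p_k$.

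Divide the sum into $O(\log Y)$ ranges $\mathrm N\mathfrak p_1\asymp M^d$. In a range that contributes, $m'$ has size $O(M')$ with $M'=N/M$, and $M,M'\gg Y^{1/d}$. Splitting $m,m'$ into classes modulo $q$ separates the congruence condition. Stone–Weierstrass separates the variables in $\phi_1((m/M)(m'/M'))$, up to a uniform error $\epsilon$. There are $O(N^d/\log^2Y)$ pairs of rough elements by Lemma 3.1, so this error is harmless.

Proposition 3.3 now bounds each range by $\log Y\cdot o(N^d/\log^2Y)$. The bound is uniform in $M$, since that proposition applies to every sequence of scales. This proves (4.4).

Sum (4.4) over the $b'$ congruent to $b$ modulo $W$. On non-primitive classes $F_{\mathfrak m}$ vanishes for large $Y$. By continuity of $\rho$, the difference $\rho_{b',q}(u)-\rho(u,x_f)$ tends to zero as $w\to\infty$, uniformly in $b'$, $q$ and $u\in\operatorname{supp}\phi$. Hence
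$$\mathbb E_Q(f-\tilde f)\Phi=\mathbb E_Q(\nu^{(q)}-1)\tilde f\,\Phi+o_w(1).$$
On $Q$, the function $\tilde f\Phi$ is a fixed continuous function on the product of $G/\Gamma$ and a fixed torus, evaluated along a polynomial map. Lemmas 3.1 and 3.2 show that the right side is $o_w(1)$, with a bound independent of $q$ and $g$. This proves (4.3). $\square$

**Proposition 4.3.** *Let $V\subset\bigoplus L_i$ be a $K$-subspace that projects onto $L_i\oplus L_j$ for all $i\ne j$. Let $x\in V\otimes\mathbb A_K$. Suppose that each component $x_i$ is an idele with $\rho_i(x_i)>0$, and let $\mathfrak m_i$ be its ideal. Then, for every integer $q\ge1$, there are arbitrarily large $N$ and points $y\in V$ such that $y/N$ is arbitrarily close to $x_\infty$ and*
$$y_i\equiv x_i\bmod q\hat{\mathfrak m}_i,\qquad F_{\mathfrak m_i}(y_i)>0\qquad(1\le i\le r).$$

*Proof.* Put $\Lambda=V\cap\bigoplus\mathfrak m_i$. The finite part of $x$ lies in $\hat\Lambda$. Choose $b\in\Lambda$ congruent to it modulo $W\hat\Lambda$. Define $f_i,\tilde f_i$ by (4.2), with $\phi_i$ supported near $x_{i,\infty}$ and positive at that point. After scaling the $\phi_i$, we have $f_i\le\nu_i$ and $\tilde f_i\le1$.

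Take a prime $P$ between $CN/W$ and $2CN/W$, with $C$ a large constant. View $f_i,\tilde f_i,\nu_i$ as functions on $\mathfrak m_i/P\mathfrak m_i$, using representatives with coordinates in $(-P/2,P/2)$.

Put $\Lambda_l=\{z\in\Lambda:z_l=0\}$. By hypothesis, $\Lambda_l\to\mathfrak m_i$ has finite cokernel for $i\ne l$, and $\Lambda_1+\Lambda_2$ has finite index in $\Lambda$. For large $P$, the corresponding maps modulo $P$ are surjective. We apply Theorem 2.5 to $V_l=\Lambda_l/P\Lambda_l$, evaluating $f_i,\tilde f_i,\nu_i$ at $\sum_{l\ne i}(h_l)_i$.

The forms in the hypothesis of that theorem are
$$\theta_{i,\omega}=\sum_{l\ne i}(h_l^{(\omega_l)})_i.$$
There are $r2^{r-1}\le4^s$ of them. Given two of them, each involves a variable $h_l^{(\omega_l)}$ absent from the other. Every pair therefore has finite cokernel.

Cut the range of the variables into boxes of side $\epsilon P$. On all but a proportion $O(\epsilon)$ of these boxes, reduction modulo $P$ shifts each form by a constant, and Lemma 3.1 applies. On the other boxes, the product is at most a sum of $O(1)$ such expressions. So all the required means are $1+o_w(1)$.

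The box norm of the $i$-th difference is the $U^s$-norm of $f_i-\tilde f_i$ on $\mathfrak m_i/P\mathfrak m_i$. There is no wrap-around when $C$ is large, so this is $o_w(1)$ by Proposition 4.2. Letting $w\to\infty$, with $Y$ large in terms of $w$, we get
$$\mathbb E_{z\in\Lambda/P\Lambda}\prod_if_i(z_i)-\mathbb E_{z\in\Lambda/P\Lambda}\prod_i\tilde f_i(z_i)\to0.$$
The second mean is $\gg1$. Indeed, $\prod\tilde f_i(z_i)\gg1$ whenever $(b+Wz)/N$ lies in a fixed small ball about $x_\infty$. Thus some $z\in\Lambda/P\Lambda$ has all $f_i(z_i)>0$.

The lattice $\Lambda$ is cut out of $\bigoplus\mathfrak m_i$ by fixed integral linear equations. The representatives $z_i$ satisfy them modulo $P$ and have size $O(P/C)$. For large $C$, they satisfy them exactly. So $y=b+Wz$ lies in $V$, and it has the required properties once $q\mid W$. $\square$

## 5. The proof of Theorem 1.4 and Theorem 1.5

Both theorems follow from the next result.

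**Theorem 5.1.** *Let $V=K^n$ and let $\psi_i:V\to L_i$ be $K$-linear maps, for $1\le i\le r$. Suppose that each $\psi_i$, and each pair $(\psi_i,\psi_j)$ with $i\ne j$, is surjective. Suppose that $S$ contains a thick set of places split in all the $L_i$. Let $x\in V\otimes\mathbb A_K$ satisfy $\psi_i(x)\in H_S(L_i)$ for all $i$. Then, for every sufficiently large finite set $\Sigma\supset\infty_K$, there exist $y\in V$ and $\lambda>0$ such that:*

*(1) $y$ is arbitrarily close to $x_v$ for finite $v\in\Sigma$;*

*(2) $y/\lambda$ is arbitrarily close to $x_v$ for $v\in\infty_K$;*

*(3) for $v\notin S\cup\Sigma$, the vector $y$ is integral at $v$ and all $\psi_i(y)$ are units above $v$.*

*Proof.* Adjoin two coordinates to $V$, use them as two more forms, and give $x$ the components $1$ there. We may thus assume that $r\ge3$.

We shall obtain arbitrarily large $\lambda$. We may then split off $V_0=\bigcap\ker\psi_i$. Indeed, the conditions at finite places on the $V_0$-component of $y$ define a translate of a lattice, and this translate has a point within bounded distance of any archimedean target. So assume that $V\subset\bigoplus L_i$.

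Take $\Sigma$ so large that the $\psi_i(x)$ are units outside $\Sigma$, and that integrality of all $\psi_i(y)$ implies integrality of $y$ there. Choose $u_i\in H_S(L_i)$ and an open neighbourhood $O_i$ of $1$ such that $\rho_i>0$ on $u_iO_iO_i$. Choose a finite set $\Sigma'\supset\Sigma$ with the following properties.

(a) $O_i$ contains the ideles that are $1$ above $\Sigma'$ and units elsewhere.

(b) For $v\notin\Sigma'$, any $i$, and any $a\in\mathcal O_{L_i}\otimes\mathcal O_v$, there is $x_v'\in\mathcal O_v^n$ such that $\psi_i(x_v')=a$ and $\psi_j(x_v')$ is a unit for all $j\ne i$.

To obtain (b), note that $(\psi_i,\psi_j)$ is surjective over $\mathcal O_v$ for almost all $v$. On the fibre $\psi_i=a$, the proportion of points where $\psi_j$ is not a unit is then at most $[L_j:K]/\mathrm Nv$.

Apply Lemma 2.2 successively to the pairs $(L_i,O_i)$, to obtain pairwise disjoint finite sets $S_i\subset S\setminus\Sigma'$. For large $\tau$, each
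$$c_i=u_i\,\psi_i(x)^{-1}\langle\tau\rangle^{-1}\in H_S(L_i)$$
has small norm. So there is $g_i\in c_iL_i^\times O_i$ that is integral above $S_i$ and equal to $1$ elsewhere.

Define $x'$ as follows. Put $x'_\infty=\tau x_\infty$. For $v\in S_i$, use (b) with $a=g_{i,v}\psi_i(x_v)$. At all other places put $x_v'=x_v$. By (a),
$$\psi_i(x')\in\psi_i(x)\langle\tau\rangle g_iO_i\subset L_i^\times u_iO_iO_i.$$
Hence $\rho_i(\psi_i(x'))>0$ for all $i$. The ideal of $\psi_i(x')$ is supported above $S\cup\Sigma$. Proposition 4.3 applied to $x'$ now gives $y$, with $\lambda=N\tau$. $\square$

*Proof of Theorem 1.4.* Put $X=\mathbb P^n\setminus D$ and $V=K^{n+1}$. The equation of a hyperplane in $D_i$ is a $K$-linear map $\psi_i:V\to L_i$. Admissibility says exactly that these maps satisfy the surjectivity hypothesis of Theorem 5.1.

Let $A$ be the group of $(\chi_i)\in\prod A_S(L_i)$ whose product is trivial on $\mathbb I_K$. In Galois cohomology, this condition reads $\sum\operatorname{Cor}_{L_i/K}\chi_i=0$. For $(\chi_i)\in A$, the class
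$$\sum_i\operatorname{Cor}_{L_i/K}(\chi_i,\psi_i/\ell)\in\operatorname{Br}K(X)$$
is therefore independent of the non-zero $K$-rational linear form $\ell$. It is unramified on $X\cap\{\ell\ne0\}$ for every $\ell$, so it lies in $\operatorname{Br}(X)$. These classes form a group $B$, whose order satisfies the stated bound by Lemma 2.1.

Lift a point of $X(\mathbb A_K)^B$ to $x\in V\otimes\mathbb A_K$ with all $\psi_i(x)$ ideles. Orthogonality to $B$ means that $\prod\chi_i(\psi_i(x))=1$ for all $(\chi_i)\in A$. By duality, the class of $(\psi_i(x))$ in the finite group $\prod\mathbb I_{L_i}/H_S(L_i)$ comes from $\mathbb I_K$. After multiplying $x$ by an idele of $K$, we have $\psi_i(x)\in H_S(L_i)$ for all $i$.

The point $[y]\in X(K)$ given by Theorem 5.1 is close to $[x_v]$ for $v\in\Sigma$, and integral outside $S\cup\Sigma$. $\square$

*Proof of Theorem 1.5.* Put $H=H_S(K)$. An adelic point $x$ is orthogonal to $B$ exactly when all $f_i(x)$ lie in $H$. This condition is unchanged if finitely many places are removed from $S$. So, once the theorem is known for a variety, we may also approximate on it at finitely many places of $S$.

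We argue by induction on $n$. For $n=1$, we have $X=\mathbf A^1\setminus\{a_1,\dots,a_r\}$, and we may take the $a_i$ distinct. Apply Theorem 5.1 to the forms $y_0$ and $y_1-a_iy_0$ on $K^2$, and to the adelic vector $(1,x)$. The point $y_1/y_0$ gives the approximation.

For $n>1$, use coordinates $(u,t)\in\mathbf A^{n-1}\times\mathbf A^1$. Let $f_1,\dots,f_a$ be the polynomials that do not involve $t$. The others have the form $g_i(u)+h_i(u)t$, with $g_i,h_i$ coprime. The image of $X$ in $\mathbf A^{n-1}$ is
$$X'=\mathbf A^{n-1}\setminus\big(Z'\cup\{f_1\cdots f_a=0\}\big).$$
Here $Z'$ is the union of the sets $\{g_i=h_i=0\}$ and the set of $u$ with $\{u\}\times\mathbf A^1\subset Z$. It has codimension at least two, so the induction hypothesis applies to $X'$.

Let $x=(u_v,t_v)_v\in X(\mathbb A_K)^B$. Choose a large finite set $\Sigma$ and a smooth surjective model $\mathcal X\to\mathcal X'$ outside $\Sigma$. Its fibres are lines with boundedly many points removed. Enlarging $\Sigma$, we may assume that $x_v$ is integral and $\mathcal X(\mathcal O_v)\to\mathcal X'(\mathcal O_v)$ is surjective for $v\notin\Sigma$. We may also assume that $H$ contains $\prod_{v\notin\Sigma}\mathcal O_v^\times$, and contains $K_v^\times$ for $v\in S\setminus\Sigma$. After a small perturbation at one place of $\Sigma$, the component $u_v$ there lies outside the Zariski closure of the projection of $Z$.

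By induction, there is $u\in X'(K)$ close to $u_v$ on $\Sigma$ and integral outside $S\cup\Sigma$. The line above $u$ misses $Z$, so the fibre $X_u$ is a line with rational points removed.

Choose an adelic point $t'$ of $X_u$ that equals $t_v$ on $\Sigma$ and is integral at each $v\notin\Sigma$ where $u$ is integral. The remaining places are finitely many and lie in $S$. The idele $f_i(u,t')/f_i(x)$ is close to $1$ on $\Sigma$ and is a unit outside $S\cup\Sigma$. Hence $f_i(u,t')\in H$.

The case $n=1$ now gives a rational point of $X_u$ that is close to $x_v$ on $\Sigma$ and lies in $\mathcal X(\mathcal O_v)$ for $v\notin S\cup\Sigma$. $\square$

Corollary 1.7 follows, since $\bar\delta(S)>1/2$ gives $A_S(K)=1$ by Lemma 2.1.

## 6. The proof of Theorem 1.8

We follow the outline of Harari's fibration method [Ha]. The additional difficulty is that the obstruction group of a fibre depends on both the fibre and $S$. We control it by a maximality argument, related to Ivanov's stable sets [Iv].

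Write $f:X\to U$ for the torsor. For $t\in U(K)$, let $B_S(X_t)$ be the group of algebraic Brauer classes of $X_t$ that become constant over $K_v$ for all $v\in S$. It contains the classes that are locally constant everywhere. If an adelic point is orthogonal to it, then $X_t$ has a rational point by Sansuc's theorem [Sa, Corollary 8.7], which holds for all connected linear groups by the Hasse principle for $E_8$. The torsor $X_t$ is then trivial, and Theorem 1.1 gives
$$p_S\big(X_t(\mathbb A_K)^{B_S(X_t)}\big)\subset\overline{X_t(K)}^S.\tag{6.1}$$

**Step 1. Brauer classes in the family.** Étale locally, $X$ is a product $G_0\times U$ with $G_0$ split reductive. The transition maps lie in $G_0\rtimes\operatorname{Aut}(G_0)$. Since $U$ is normal, the monodromy in the outer automorphism group is finite, so the structure group reduces to a linear algebraic group.

Twist a smooth projective compactification of $G_0$ that is equivariant for this group. We obtain $X\subset\bar X$, with $\bar X$ smooth and projective over $U$, such that the pair is étale locally a product.

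Let $C^0$ be the sheaf of divisors supported on the boundary, and let $C^1$ be the relative Picard sheaf of $\bar X$. Both are locally constant sheaves of lattices, since $G_0$ is rational. As in [BvH], the divisor sequence gives
$$\operatorname{Cone}(\mathbb G_m\to\tau_{\le1}Rf_*\mathbb G_m)\simeq\mathcal C=[C^0\to C^1],$$
with $C^i$ in degree $i$. This is compatible with restriction to fibres. In particular, the algebraic Brauer group of $X_t$ modulo constants injects into $H^2(K,\mathcal C_t)$.

If $U$ omits $m$ points of $\mathbf A^1$, then $H^3(U,\mathbb G_m)=H^3(K,\bar K^\times\oplus\mathbb Z^m)=0$. Every class of $H^2(U,\mathcal C)$ therefore lifts to $H^2(U,\tau_{\le1}Rf_*\mathbb G_m)$. The lift gives an element of $\operatorname{Br}(X)$ that induces the specialized class on every fibre.

**Step 2. The group $B$.** Choose a connected finite étale Galois cover $U'\to U$ that splits $C^0$ and $C^1$. Let $M_1$ be its field of constants. Write $\operatorname{Spl}(M)$ for the set of finite places of $K$ that split in $M$.

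By a diagonal argument, choose a sequence $Y\to\infty$ along which
$$\delta(M)=[M:K]\lim m_Y(S\cap\operatorname{Spl}(M))$$
exists for every finite Galois $M/K$, and $\delta(M_1)>0$. Chebotarev's theorem gives $\delta(M)\le1$. Put $\delta_{\max}=\sup_{M\supset M_1}\delta(M)$, and choose $M_0\supset M_1$ with $\delta(M_0)>\delta_{\max}/2$.

Replace $U'$ by $U'\otimes_{M_1}M_0$. Let $\Delta$ be its Galois group over $U$, and $\Delta_0$ its Galois group over $U_{M_0}$. The group $H^2(\Delta,\mathcal C)$ is finite. Lift each of its elements to $\operatorname{Br}(X)$ by Step 1. Since $\operatorname{Br}(X)$ is torsion, the lifts generate a finite group $B_1$.

By Steinberg's theorem, $f$ has a section over $\bar K(U)$. By Tsen's theorem, $\operatorname{Br}\bar K(U)=0$. So there are a finite Galois extension $M/K$, a dense open $U_0\subset U$ and a section $\sigma:U_{0,M}\to X$ with $\sigma^*B_1=0$.

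The set $S'=S\cap\operatorname{Spl}(M)$ has positive upper density. Let $B_0\subset\operatorname{Br}(U)$ be the finite group that Theorem 1.5 attaches to $S'$. We take $B=B_1+f^*B_0$.

**Step 3. Fibres with suitable adelic points.** Let $x\in X(\mathbb A_K)^B$. Choose a large finite set $\Sigma$ outside which $f$ extends to a torsor $\mathcal X\to\mathcal U$ under a reductive group scheme, $x$ is integral, and $B_0,B_1$ extend to the models. By Lang's theorem and Hensel's lemma, $\mathcal X(\mathcal O_v)\to\mathcal U(\mathcal O_v)$ is surjective for $v\notin\Sigma$.

Theorem 1.5 gives $t\in U_0(K)$ that is close to $f(x_v)$ on $\Sigma$ and integral outside $\Sigma\cup S'$. Define $x'\in X_t(\mathbb A_K)$ as follows. On $\Sigma$, take $x_v'$ close to $x_v$. At the other places where $t$ is integral, take $x_v'$ integral. The remaining places split in $M$, and there we take $\sigma(t)$. The group $B_1$ evaluates to zero on $x'_v$ outside $\Sigma$, so $x'$ is orthogonal to $B_1$.

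We may also require $t$ to approximate given integral points at finitely many further places, since $B_0$ vanishes on such points. Let $M'\supset M_0$ be finite and Galois over $K$. As in [Ek], the geometric Chebotarev theorem realizes every conjugacy class of $\Delta_0$ as the Frobenius of an integral point at a large place split in $M'$.

A subgroup of $\Delta_0$ that meets every conjugacy class is all of $\Delta_0$. We can therefore arrange that $U_t'=\operatorname{Spec}M_t$, where $M_t/K$ is Galois with group $\Delta$ and is linearly disjoint from $M'$ over $M_0$. Repeating this gives points $t_1,t_2,\dots$ as above whose fields $M_{t_j}$ are pairwise linearly disjoint over $M_0$.

**Step 4. A fibre with no further obstruction.** On $\operatorname{Spl}(M_0)$, consider the functions
$$e_j=|\Delta_0|\,1_{\operatorname{Spl}(M_{t_j})}-1.$$
By Chebotarev's theorem, they are orthogonal and of bounded norm for the limiting average that defines $\delta(M_0)$. The inner product of $e_j$ with $1_S$ is $\delta(M_{t_j})-\delta(M_0)$. By Bessel's inequality, it tends to zero. So some $t=t_j$ satisfies $\delta(M_t)>\delta_{\max}/2$.

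Let $E/M_t$ be the class field of $H_S(M_t)$. It is Galois over $K$, and $S\cap\operatorname{Spl}(E)$ differs from $S\cap\operatorname{Spl}(M_t)$ by a finite set. Thus
$$\delta_{\max}\ge\delta(E)=[E:M_t]\,\delta(M_t).$$
Hence $E=M_t$, that is, $A_S(M_t)=1$.

Let $\alpha\in H^2(K,\mathcal C_t)$ be the class of an element of $B_S(X_t)$. Its image in $H^2(M_t,C^0)=H^1(M_t,C^0\otimes\mathbb Q/\mathbb Z)$ vanishes above $S$, and so is zero. Since $H^1(M_t,C^i)=0$, we have $H^1(\Delta,C^1)=H^1(K,C^1)$ and exact sequences
$$0\to H^2(\Delta,C^i)\to H^2(K,C^i)\to H^2(M_t,C^i).$$
Compare, for $\Delta$ and for $K$, the exact sequence
$$H^1(C^1)\to H^2(\mathcal C)\to H^2(C^0)\to H^2(C^1).$$
A diagram chase shows that $\alpha$ comes from $H^2(\Delta,\mathcal C)$.

Therefore $B_S(X_t)$ lies in the image of $B_1$ modulo constants, and $x'$ is orthogonal to it. By (6.1), there is a rational point of $X_t$ that is close to $x_v$ on $\Sigma\setminus S$ and integral outside $\Sigma\cup S$. $\square$

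## 7. The role of the density

**Example 7.1.** The constant in Corollary 1.7 is optimal. Let $K=\mathbb Q$, and let $S$ consist of $\infty$ and the primes $p\equiv\pm1\bmod5$. This set has density $1/2$.

The curve $X=\mathbf A^1\setminus\{0,4\}$ is given by $x+y=4$ in $\mathbb G_m^2$. This equation has the unit solution $(1,3)$ over $\mathbb Z_2$, and the unit solution $(2,2)$ over $\mathbb Z_p$ for odd $p$. Every $S$-unit is congruent to $\pm1$ modulo $5$, so there is no solution in $S$-units. Hence $X$ does not satisfy (SA) off $S$.

**Example 7.2.** For groups, Theorem 1.1 needs only the finiteness of $B_S(G)$. In Theorem 1.5, the density hypothesis cannot be replaced by finiteness, or even triviality, of $A_S(K)$.

Take $X=\mathbf A^1\setminus\{0,1,-1\}$ over $\mathbb Q$. We construct $S=\{\infty,2,3,p_1,p_2,\dots\}$ inductively. Let $S_j$ be the part of $S$ that ends with $p_j$, with $S_0=\{\infty,2,3\}$. A point $a/b$ in lowest terms is $S$-integral exactly when $ab(a-b)(a+b)$ is an $S$-unit.

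An odd prime divides at most one of these four factors. So, for an $S_j$-integral point, three of the factors are $S_{j-1}$-units. By the Siegel–Mahler theorem on the unit equation, this leaves finitely many points, independently of $p_j$. Choose $p_j$ to divide none of the corresponding products. Then no new integral point appears.

Only finitely many primes are excluded at each step. We can therefore make $S$ of density zero and make it meet every reduced residue class infinitely often. Then $A_S(\mathbb Q)=1$, and $\mathbb G_m$ satisfies (SA) off $S$.

However, $X$ has only finitely many $S$-integral points, one of which is $2$. Thus $\overline{X(\mathbb Q)}^S$ has an isolated point and is not open. By Remark 1.3, $X$ does not satisfy (ASA) off $S$.
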